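# Sharp matrix concentration and universality for Markov chains with a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a sum of bounded matrix-valued functions along a Markov chain with an $L^2$ spectral gap. The chain need not be reversible, stationary or time-homogeneous. We prove a matrix Bernstein inequality with the true variance $\|\mathbb ES^2\|$, an asymptotically sharp Gaussian constant, and no additional logarithmic factors. We also prove that the whole spectrum of $S$ is close to that of the Gaussian matrix with the same covariance. The error does not depend on the size of the state space. These results answer questions of Neeman, Shi and Ward and of Van Werde and Sanders. For scalar sums we obtain Bernstein and Berry–Esseen inequalities with the exact variance.

## 1. Introduction

### Setting

Let $X_1,\dots,X_n$ be a Markov chain on standard Borel spaces. Let $\lambda_k$ be the least nonnegative number such that
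$$\|\mathbb E[h(X_{i+k})\mid X_i]\|_{L^2}\le\lambda_k\|h(X_{i+k})\|_{L^2}$$
for all $i$ and all $h$ with $\mathbb Eh(X_{i+k})=0$. Then $\lambda_{j+k}\le\lambda_j\lambda_k$. Put
$$\gamma=1-\lambda_1,\qquad \gamma_*=\max_{k\ge1}\frac{1-\lambda_k}{k}\ge\gamma .$$
For a stationary chain, $\gamma$ is the absolute spectral gap of Jiang, Sun and Fan [JSF], and $\gamma_*$ is at least half of Paulin's pseudo spectral gap [Pa]. Statements that divide by a gap assume that it is positive.

Let $F_i=F_i(X_i)$ be Hermitian $d\times d$ matrices with $\mathbb EF_i=0$ and operator norm $\|F_i\|\le R$. Write
$$S=\sum_{i=1}^nF_i,\qquad V=\sum_{i=1}^n\mathbb EF_i^2,\qquad \Sigma=\mathbb ES^2,\qquad\sigma^2=\|\Sigma\|.$$
The letters $c,C$ denote positive absolute constants.

Say that $S$ satisfies $\mathrm{Bern}(W,K)$ if, for all Hermitian $H$ and $0\le t<1/K$,
$$\mathbb E\operatorname{tr}e^{H+tS}\le\operatorname{tr}\exp\Big(H+\frac{t^2}{2(1-Kt)}W\Big).\tag{1}$$
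By the usual Chernoff argument, this implies
$$\mathbb P\big(\lambda_{\max}(S)>\sqrt{2\|W\|u}+Ku\big)\le de^{-u}\qquad(u>0).$$

### Previous results

For independent summands, the matrix Bernstein inequality of Oliveira and Tropp is $\mathrm{Bern}(\Sigma,R/3)$; see [T]. Brailovskaya and van Handel [BH] showed further that the spectrum of an independent sum is close to that of its Gaussian model. The best results I know for Markov chains are the following.

**Scalar sums.** The inequality of [JSF] has variance proxy $(2-\gamma)V/\gamma$. This is the worst case over all chains with gap $\gamma$, and it can be much larger than $\operatorname{Var}S$. For reversible chains, Paulin [Pa] obtains the asymptotic variance plus an additive error. Gao, Guillin and Wu [GGW] obtain the asymptotic variance for reversible processes in continuous time. For geometrically ergodic chains, Lemańczyk [L] obtains it up to a constant, with a factor $\log n$ in the linear term.

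**Matrices under a spectral gap.** Building on the matrix expander Chernoff bound [GLSS], Neeman, Shi and Ward [NSW] proved for stationary chains that
$$\mathbb P(\lambda_{\max}(S)\ge x)\le Cd^{2-\pi/4}\exp\Big(-\frac{c\gamma x^2}{\sum_i\|\mathbb EF_i^2\|+Rx}\Big).$$
The sum of norms can be $d$ times larger than $\|V\|$, and they pose its improvement as an open problem. Zanetti [Za] gives Hoeffding-type bounds for inhomogeneous chains.

**Matrices under stronger mixing.** Peng, Xin and Zhang [PXZ] obtain the long-run variance, up to a constant factor, for a time-independent function of a uniformly ergodic chain. Their linear term contains the mixing time. Van Werde and Sanders [WS] prove universality of trace moments for $\psi$-mixing chains. They ask for an extension to chains with a spectral gap, and they leave high-probability lower bounds open in general. On a bounded-degree expander with $N$ vertices, both mixing times are at least of order $\log N$, whereas $1/\gamma=O(1)$.

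### New results

**Theorem 1 (true variance).** For every $0<\varepsilon\le1$, the sum $S$ satisfies $\mathrm{Bern}((1+\varepsilon)^2\Sigma,K)$ with $K=81R/(\varepsilon\gamma)$. In particular,
$$\mathbb P\Big(\lambda_{\max}(S)>(1+\varepsilon)\sqrt{2\|\mathbb ES^2\|u}+\frac{81Ru}{\varepsilon\gamma}\Big)\le de^{-u}.$$
If $\|\mathbb E[\sum_{j\ge i}F_j\mid X_i]\|\le B$ for all $i$, one may instead take $K=2R/\gamma_*+8B/\sqrt\varepsilon$.

The constant $2$ under the square root is optimal by the central limit theorem. The last statement covers stationary uniformly ergodic chains even when $\gamma=0$.

**Theorem 2 (optimal worst-case constants).**

(a) The sum $S$ satisfies $\mathrm{Bern}(2V/\gamma_*,R/\gamma_*)$. In particular,
$$\mathbb P\Big(\lambda_{\max}(S)>2\sqrt{\|V\|u/\gamma_*}+Ru/\gamma_*\Big)\le de^{-u}.$$

(b) Suppose the chain is stationary with kernel $P$ and law $\mu$, and all $F_i$ are the same function. Suppose that $\|h-Ph\|_{L^2(\mu)}\ge\gamma_{\rm sv}\|h\|_{L^2(\mu)}$ for all centered $h$. Then (a) holds with $\gamma_{\rm sv}/8$ in place of $\gamma_*$, with the right sides multiplied by $e$.

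Part (a) solves the problem of [NSW]. Part (b) is the matrix inequality sought by Huang and Li [HL]. Its scalar case, with other constants, is due to Zhu [Zh].

Now let $Z$ be the centered Gaussian Hermitian matrix with the same covariance as $S$, viewing both as real random vectors. Put
$$b=\frac{R\log(2d)}\gamma,\qquad \sigma_*^2=\sup_{|v|=|w|=1}\mathbb E|v^*Sw|^2,$$
$$\delta(u)=\sigma_*u^{1/2}+b^{1/3}\sigma^{2/3}u^{2/3}+bu.$$

**Theorem 3 (universality).** Let $H$ be any Hermitian matrix.

(a) For $|t|\le c/b$,
$$\big|\log\mathbb E\operatorname{tr}e^{H+tS}-\log\mathbb E\operatorname{tr}e^{H+tZ}\big|\le Cb\sigma^2|t|^3 .$$

(b) For $u>0$,
$$\mathbb P\big(\lambda_{\max}(H+S)>\mathbb E\lambda_{\max}(H+Z)+C\delta(u)\big)\le de^{-u}.$$

(c) For $u\ge\log(2d)$ and any coupling of $S$ and $Z$, the Hausdorff distance between the spectra satisfies
$$\mathbb P\big(d_{\rm H}(\operatorname{sp}(H+S),\operatorname{sp}(H+Z))>C\log(2d)\,\delta(u)\big)\le e^{-u}.$$

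All three statements also hold with $(\gamma,\sigma^2)$ replaced by $(\gamma_*,\|V\|/\gamma_*)$.

Thus sharp Gaussian matrix inequalities transfer to chains with a spectral gap, including expander walks. For example, let $v^2\ge\sigma_*^2$ be the norm of the covariance matrix of the entries of $S$, and let $d\to\infty$. If $v(\log d)^{3/2}=o(\sigma)$, the spectrum of $H+Z$ is with high probability within $o(\sigma)$ of that of its free-probability model [BBH, BCSH]. By (c), the same holds for $H+S$ if also $R(\log d)^6/\gamma=o(\sigma)$.

**Corollary 4 (scalar sums).** Let $d=1$ and $\sigma^2=\operatorname{Var}S>0$. The cumulants of $S$ satisfy $|\kappa_k|\le k!\,(CR/\gamma)^{k-2}\sigma^2$ for $k\ge3$. Moreover,
$$\mathbb P(S\ge x)\le\exp\Big(-\frac{x^2}{2(\sigma^2+CRx/\gamma)}\Big)\quad(x\ge0),$$
$$\sup_x|\mathbb P(S\le x)-\mathbb P(Z\le x)|\le\frac{CR}{\gamma\sigma}.$$

This replaces the proxy of [JSF] by the variance itself. It also gives a central limit theorem for triangular arrays whenever $R/(\gamma\sigma)\to0$. Peligrad's theorem [Pe] requires $R(1+|\log\gamma|)/(\gamma\sigma)\to0$.

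Two questions remain open here. I do not know whether $\mathrm{Bern}(\Sigma,CR/\gamma)$ holds in all dimensions, or whether the factors $\log(2d)$ in Theorem 3 can be removed. Because of those factors, the bounds of [WS] can be better when the $\psi$-mixing time is comparable to $1/\gamma$.

### Methods

Theorems 1 and 2 use the joint convexity of quantum relative entropy to control square roots of conditional density matrices. These square roots lie in a Hilbert space, where the spectral gap applies without dimensional loss. Joint convexity also underlies the independent theory [T], and square roots of scalar densities are used in [GGW].

Theorem 3 uses the cumulant interpolation of [BH] and Boolean cumulants, as in [SS, WS]. Its new ingredient is a cluster expansion that bounds the full cumulant tensors using only the spectral gap.

## 2. Entropy and square roots

Write $\|\cdot\|_1,\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. Put $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}A^*B$ and $\operatorname{Var}A=\mathbb E\|A-\mathbb EA\|_2^2$. For $A,B\succ0$, let
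$$\phi(A)=\operatorname{tr}A\log A,\qquad D(A\|B)=\operatorname{tr}[A(\log A-\log B)-A+B].$$
We use the following standard facts; see [Ca], and [PS] for the last one.

- $D$ is nonnegative and jointly convex.
- The square root is operator monotone.
- Golden–Thompson: $\operatorname{tr}e^{A+B}\le\operatorname{tr}e^Ae^B$ for Hermitian $A,B$.
- Gibbs: $\operatorname{tr}\omega H-\phi(\omega)\le\log\operatorname{tr}e^H$ if $\omega\succ0$ has trace one.
- Powers–Størmer: $\|\sqrt A-\sqrt B\|_2^2\le\|A-B\|_1$.

For $A,B,M\succ0$ and $N=\exp(\frac12\log A+\frac12\log B)$, Golden–Thompson gives
$$D(M\|A)+D(M\|B)=2D(M\|N)+\operatorname{tr}(A+B-2N)\ge\|\sqrt A-\sqrt B\|_2^2.\tag{2}$$

A *density* is a positive definite matrix function $\rho$ of $(X_1,\dots,X_n)$, with $\rho$ and $\rho^{-1}$ bounded and $\mathbb E\operatorname{tr}\rho=1$. Its mean and its Holevo information are
$$\bar\rho=\mathbb E\rho,\qquad \chi=\chi(\rho)=\mathbb E\phi(\rho)-\phi(\bar\rho).$$

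**Lemma 5.** Let $W\succeq0$, $K>0$ and $\alpha\ge0$. Suppose that every density satisfies
$$\mathbb E\operatorname{tr}S\rho\le\sqrt{2\operatorname{tr}(\bar\rho W)(\chi+\alpha)}+K(\chi+\alpha).$$
Then (1) holds with its right side multiplied by $e^\alpha$.

*Proof.* Let $\mathcal Z=\mathbb E\operatorname{tr}e^{H+tS}$ and $\rho=e^{H+tS}/\mathcal Z$. Then
$$\log\mathcal Z=\operatorname{tr}\bar\rho H-\phi(\bar\rho)+\big(t\,\mathbb E\operatorname{tr}S\rho-\chi\big).$$
Maximizing a quadratic in $\sqrt{\chi+\alpha}$ bounds the last bracket by $\alpha+t^2\operatorname{tr}(\bar\rho W)/(2(1-Kt))$. Now apply the Gibbs inequality. ∎

Extend the chain by constants for $i\le0$ and $i>n$. This does not change $\lambda_k$. For a density $\rho$, put
$$\rho_i=\mathbb E[\rho\mid X_i],\qquad \rho_{i,j}=\mathbb E[\rho\mid X_i,X_j],\qquad a_i=\sqrt{\rho_i},\qquad m=\sqrt{\bar\rho}.$$

**Lemma 6.** For every $k\ge1$,
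$$\sum_i\mathbb ED(\rho_{i,i+k}\|\rho_i)\le k\chi,\qquad \sum_i\mathbb ED(\rho_{i,i+k}\|\rho_{i+k})\le k\chi .$$
The same holds for any other Markov extension of the chain.

*Proof.* Let $M_i=\mathbb E[\rho\mid X_j,\ j\le i]$. The tower property and the Markov property give, respectively,
$$\mathbb E[M_{i+k}\mid X_i,X_{i+k}]=\rho_{i,i+k},\qquad \mathbb E[M_i\mid X_i,X_{i+k}]=\rho_i .$$
By joint convexity and the martingale property,
$$\mathbb ED(\rho_{i,i+k}\|\rho_i)\le\mathbb ED(M_{i+k}\|M_i)=\mathbb E\phi(M_{i+k})-\mathbb E\phi(M_i).$$
The numbers $\mathbb E\phi(M_i)$ increase within $[\phi(\bar\rho),\mathbb E\phi(\rho)]$. Summing over each residue class modulo $k$ proves the first bound. The second follows by reversing time, since the reversed sequence is also Markov. ∎

**Lemma 7.** Every density satisfies
$$\sum_{i=1}^n\operatorname{Var}a_i\le\frac{\chi}{\gamma_*}.$$
Moreover, $(\mathbb Ea_i)^2\preceq\bar\rho$ and $\mathbb E\|a_i-m\|_2^2\le2\operatorname{Var}a_i$.

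*Proof.* By (2) and Lemma 6, $\sum_{i\in\mathbb Z}\mathbb E\|a_i-a_{i+k}\|_2^2\le2k\chi$. Put $v_i=\operatorname{Var}a_i$. Applying the definition of $\lambda_k$ entrywise gives
$$\mathbb E\|a_i-a_{i+k}\|_2^2\ge v_i+v_{i+k}-2\lambda_k\sqrt{v_iv_{i+k}}\ge(1-\lambda_k)(v_i+v_{i+k}).$$
Sum over $i$ and optimize over $k$.

Next, $(\mathbb Ea_i)^2\preceq\mathbb Ea_i^2=\bar\rho$, so $0\preceq\mathbb Ea_i\preceq m$. Therefore
$$\mathbb E\|a_i-m\|_2^2=2-2\operatorname{tr}(m\,\mathbb Ea_i)\le2-2\|\mathbb Ea_i\|_2^2=2v_i.\qquad∎$$

Since $\mathbb EF_i=0$, expanding the square shows that for every deterministic Hermitian $y$,
$$\mathbb E\operatorname{tr}F_i\rho=2\,\mathbb E\langle F_iy,a_i-\mathbb Ea_i\rangle+\mathbb E\operatorname{tr}[F_i(a_i-y)^2].\tag{3}$$

**Proof of Theorem 2(a).** Take $y=\mathbb Ea_i$ in (3). By Lemma 7, $\sum_i\mathbb E\|F_i\,\mathbb Ea_i\|_2^2\le\operatorname{tr}\bar\rho V$. Cauchy–Schwarz then gives
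$$\mathbb E\operatorname{tr}S\rho\le2\sqrt{\operatorname{tr}(\bar\rho V)\,\chi/\gamma_*}+R\chi/\gamma_* .$$
Apply Lemma 5 with $\alpha=0$. ∎

**Proof of Theorem 2(b).** In this proof, extend the chain stationarily and regard each $\rho_i$ as a function on the state space. Put
$$a^{(k)}=\Big(\frac1n\sum_{i=1}^n\rho_{i+k}\Big)^{1/2},\qquad a=a^{(0)}.$$
Average the functions $\rho_{i,i+k}$ over $1\le i\le n$. Stationarity, joint convexity, Lemma 6 and (2) give
$$\mathbb E\|a(X_1)-a^{(k)}(X_{1+k})\|_2^2\le2k\chi/n.$$
The difference $a^2-(a^{(k)})^2$ telescopes, so Powers–Størmer gives $\mu(\|a-a^{(k)}\|_2^2)\le2k/n$. With $h=a-\mu(a)$, it follows that
$$\langle h,h-P^kh\rangle_{L^2(\mu)}=\tfrac12\mathbb E\|a(X_1)-a(X_{1+k})\|_2^2\le2k(\chi+1)/n .$$
Let $N=\lceil4/\gamma_{\rm sv}\rceil$. In $L^2(\mu)$, the hypothesis gives
$$\Big\|\frac1N\sum_{k=0}^{N-1}P^kh\Big\|\le\frac{\|h-P^Nh\|}{N\gamma_{\rm sv}}\le\frac{\|h\|}2.$$
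Averaging over $0\le k<N$ therefore yields $n\operatorname{Var}a\le8(\chi+1)/\gamma_{\rm sv}$.

Finally, $\mathbb E\operatorname{tr}S\rho=n\,\mu(\operatorname{tr}F_1a^2)$ and $\mu(a^2)=\bar\rho$. Expand the square around $\mu(a)$ as in part (a), and apply Lemma 5 with $\alpha=1$. ∎

**Sharpness.** Consider the stationary chain on $\{0,1\}$ that at each step is resampled from Bernoulli$(q)$ with probability $\gamma$. Take $F_i=X_i-q$ and $R=1$. Expanding the top eigenvalue of the tilted $2\times2$ transition matrix gives
$$\lim_{q\to0}\lim_{n\to\infty}\frac{\log\mathbb Ee^{tS}}{V}=\frac{\gamma(e^t-1)}{1-(1-\gamma)e^t}-t\qquad\text{if }(1-\gamma)e^t<1.$$
For fixed $t/\gamma\in(0,1)$ and $\gamma\to0$, this is asymptotic to $t^2/(\gamma-t)$, which is the bound of Theorem 2(a). So neither constant there can be lowered. The limit is infinite when $(1-\gamma)e^t>1$, so the order $R/\gamma$ in Theorem 1 is also necessary.

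## 3. The true variance

### Martingale decomposition

Consider sequences $U=(U_i)_{i=1}^n$, where $U_i$ is a bounded centered Hermitian function of $X_i$. Set $U_{n+1}=0$ and
$$(\mathcal PU)_i=\mathbb E[U_{i+1}\mid X_i],\qquad\Delta_iU=U_i-(\mathcal PU)_{i-1}.$$
Note that $(\mathcal PU)_0=(\mathcal PU)_n=0$. The $\Delta_iU$ are martingale differences, and
$$\sum_i\mathbb E(\Delta_iU)^2=\sum_i\mathbb EU_i^2-\sum_i\mathbb E(\mathcal PU)_i^2,\qquad \sum_i\mathbb E(\mathcal PU)_i^2\preceq\lambda_1^2\sum_i\mathbb EU_i^2.\tag{4}$$
For the inequality, apply the definition of $\lambda_1$ to the coordinates of $U_iv$ for each fixed vector $v$.

The operator $\mathcal P$ is nilpotent. Let $G=(1-\mathcal P)^{-1}F$, so that $G_i=\mathbb E[\sum_{j\ge i}F_j\mid X_i]$. Then
$$F_i=\Delta_iG+(\mathcal PG)_{i-1}-(\mathcal PG)_i,\qquad \Sigma=\sum_i\mathbb E(\Delta_iG)^2\succeq\gamma\sum_i\mathbb EG_i^2.\tag{5}$$
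The scalar version of (5) appears in [Pe].

For a fixed density, define the seminorms
$$|U|^2=\sum_i\mathbb E\|U_im\|_2^2,\qquad [U]^2=\sum_i\mathbb E\|(\Delta_iU)m\|_2^2=|U|^2-|\mathcal PU|^2.$$
With $s^2=\operatorname{tr}\bar\rho\Sigma$, equations (4) and (5) give
$$|\mathcal PU|\le\lambda_1|U|,\qquad [G]=s,\qquad |G|\le s/\sqrt\gamma.$$

### Linearizing the square root

The main estimate is that relative entropy controls the nonlinear part of the square root in trace norm.

**Lemma 8.** Suppose $A_0,A_1\succeq\theta m^2$ with $\theta>0$, and let $D=D(A_1\|A_0)$. There are two decompositions
$$\sqrt{A_1}-\sqrt{A_0}=\mathcal L_{A_0}(A_1-A_0)+r=\xi+r',$$
where $\mathcal L_{A_0}$ is a linear map depending only on $A_0$, and
$$\|\xi\|_2^2\le\frac D2,\qquad \max\{\|rm\|_1,\|r'm\|_1\}\le\frac{2D}{\pi\sqrt\theta}.$$

*Proof.* Put $N=A_1-A_0$, $A_\tau=A_0+\tau N$, $q(\tau)=\sqrt{A_\tau}$ and $T_x=(A_\tau+x)^{-1}$. Taylor's formula gives $D=\int_0^1(1-\tau)g(\tau)\,d\tau$, where
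$$g(\tau)=\frac{d^2}{d\tau^2}\phi(A_\tau)=\int_0^\infty\|T_x^{1/2}NT_x^{1/2}\|_2^2\,dx.$$
In an eigenbasis of $A_\tau$, with eigenvalues $x_j$,
$$\|q'(\tau)\|_2^2=\sum_{j,k}\frac{|N_{jk}|^2}{(\sqrt{x_j}+\sqrt{x_k})^2}\le\frac14\sum_{j,k}|N_{jk}|^2\frac{\log x_j-\log x_k}{x_j-x_k}=\frac{g(\tau)}4.$$
The inequality holds because the logarithmic mean of $\sqrt{x_j}$ and $\sqrt{x_k}$ is at most their arithmetic mean.

Differentiating $\sqrt A=\frac1\pi\int_0^\infty A(A+x)^{-1}x^{-1/2}dx$ twice gives
$$q''(\tau)\,m=-\frac2\pi\int_0^\infty (xT_x)^{1/2}\,\big(T_x^{1/2}NT_x^{1/2}\big)^2\,T_x^{1/2}m\;dx .$$
Here $\|xT_x\|\le1$. Also $\|T_x^{1/2}m\|\le\theta^{-1/2}$, because $\theta m^2\preceq A_\tau$. Hence
$$\|q''(\tau)m\|_1\le\frac{2g(\tau)}{\pi\sqrt\theta}.$$

Take $\mathcal L_{A_0}N=q'(0)$ and
$$r=\int_0^1(1-\tau)q''\,d\tau,\qquad\xi=\int_0^12(1-\tau)q'\,d\tau,\qquad r'=\int_0^1\tau(1-\tau)q''\,d\tau.$$
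Both decompositions follow by integration by parts. The bounds on $r$ and $r'$ follow from the bound on $q''m$. By Jensen's inequality, $\|\xi\|_2^2\le\frac12\int_0^1(1-\tau)g\,d\tau=D/2$. ∎

**Lemma 9.** If $\rho\succeq\theta\bar\rho$ and $\|U_i\|\le B$ for all $i$, then
$$2\sum_i\mathbb E\langle(U-\mathcal PU)_i\,m,a_i\rangle\le[U]\sqrt{2\chi}+\frac{16B}{\pi\sqrt\theta}\chi.$$

*Proof.* Since $a_0=m$ is constant, the sum equals $\sum_i\mathbb E\langle U_im,a_i-a_{i-1}\rangle$. Put $c_i=\sqrt{\rho_{i-1,i}}$ and split the $i$th summand as
$$\langle(\Delta_iU)m,c_i-a_{i-1}\rangle+\langle(\mathcal PU)_{i-1}m,c_i-a_{i-1}\rangle-\langle U_im,c_i-a_i\rangle .$$

Apply the first decomposition of Lemma 8 to the last two terms. Their linear parts have mean zero, by conditioning on $X_{i-1}$ and on $X_i$ respectively.

Apply the second decomposition to the first term. By Cauchy–Schwarz and Lemma 6, the $\xi$ parts contribute at most $[U]\sqrt{\chi/2}$ in total.

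For the three remainders, use $|\langle Am,r\rangle|\le\|A\|\,\|rm\|_1$ and Lemma 6. They contribute at most $(2B+B+B)\cdot2\chi/(\pi\sqrt\theta)$. ∎

### Proof of Theorem 1

Let $\theta=\varepsilon/7$, and first assume $\rho\succeq\theta\bar\rho$. By (3) with $y=m$ and Lemma 7,
$$\mathbb E\operatorname{tr}S\rho\le2\sum_i\mathbb E\langle F_im,a_i\rangle+2R\chi/\gamma_*.\tag{6}$$

A spectral gap does not bound $G$ uniformly, so we truncate it in time. Put
$$L=\Big\lceil\frac{\log(1/\theta)}\gamma\Big\rceil,\qquad\mathcal A=\frac1L\sum_{k=L}^{2L-1}\mathcal P^k,\qquad U=G-\mathcal AG.$$
Then $F=(1-\mathcal P)U+\mathcal AF$. Since $(1-\mathcal P^k)G=\sum_{j<k}\mathcal P^jF$,
$$\|U_i\|\le\frac32LR\le\frac{3R\log(1/\theta)}\gamma\le\frac{6R}{e\gamma\sqrt\theta}.$$

Next, $\mathcal AF=L^{-1}(\mathcal P^L-\mathcal P^{2L})G$. Since $\lambda_1^L\le\theta$ and $L\ge1/\gamma$, we get $|\mathcal AF|\le2\theta\sqrt\gamma\,s$. Because $(1-\mathcal P)\mathcal AG=\mathcal AF$,
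$$[\mathcal AG]^2=|\mathcal AG|^2-|\mathcal P\mathcal AG|^2\le2|\mathcal AG|\,|\mathcal AF|\le\frac2\gamma|\mathcal AF|^2\le8\theta^2s^2.$$
Thus $[U]\le(1+2\sqrt2\,\theta)s$. As $\mathcal AF$ is centered, Lemma 7 gives
$$2\sum_i\mathbb E\langle(\mathcal AF)_im,a_i\rangle\le2|\mathcal AF|\sqrt{\chi/\gamma}\le2\sqrt2\,\theta s\sqrt{2\chi}.$$
Combining these bounds with (6) and Lemma 9,
$$\mathbb E\operatorname{tr}S\rho\le(1+4\sqrt2\,\theta)s\sqrt{2\chi}+\Big(2+\frac{96}{\pi e\theta}\Big)\frac R\gamma\chi.\tag{7}$$

For a general density, apply (7) to $\rho'=(1-\theta)\rho+\theta\bar\rho$. This density has the same mean as $\rho$. It satisfies $\mathbb E\operatorname{tr}S\rho'=(1-\theta)\mathbb E\operatorname{tr}S\rho$ and, by convexity, $\chi(\rho')\le(1-\theta)\chi(\rho)$. So (7) holds for every density after its first term is divided by $\sqrt{1-\theta}$.

For $\theta=\varepsilon/7\le1/7$,
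$$\frac{1+4\sqrt2\,\theta}{\sqrt{1-\theta}}\le1+\varepsilon,\qquad 2+\frac{96}{\pi e\theta}\le\frac{81}\varepsilon.$$
The first inequality need only be checked at $\theta=0$ and $\theta=1/7$, by convexity. Lemma 5 now proves the main assertion.

If $\|G_i\|\le B$, use (6) and Lemma 9 directly with $U=G$ and $\theta=\varepsilon/2$, and make the same reduction to $\rho'$. Since $(1-\varepsilon/2)^{-1/2}\le1+\varepsilon$ and $16\sqrt2/\pi<8$, this proves the last assertion. ∎

## 4. Cumulant tensors

Let $\mathbb H$ be the real vector space of Hermitian matrices, and let $\odot$ be the commutative product in its symmetric algebra. Define the cumulants $\kappa_k\in\operatorname{Sym}^k\mathbb H$ by the formal series
$$\log_\odot\mathbb E\exp_\odot(S)=\sum_{k\ge2}\frac{\kappa_k}{k!}.$$

Say that $x\in\operatorname{Sym}^k\mathbb H$ has *size* $(\alpha,\Lambda)$ if there is a finite signed measure $\nu$ on $k$-tuples of Hermitian contractions such that
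$$x=\int A_1\odot\cdots\odot A_k\,d\nu,\qquad\int d|\nu|\le\alpha,\qquad\int\sum_{l=1}^kA_l^2\,d|\nu|\preceq\Lambda.$$
Here $A_l^2$ is the ordinary matrix square. Sizes add under sums. A product of elements of sizes $(\alpha,\Lambda)$ and $(\alpha',\Lambda')$ has size $(\alpha\alpha',\alpha\Lambda'+\alpha'\Lambda)$. We write $\mathbf 1$ for the identity matrix.

**Proposition 10.** For $k\ge3$, the tensor $\kappa_k/k!$ has size
$$\big(n(Cb)^k,\ (Cb)^{k-2}\sigma^2\mathbf 1\big).$$
This also holds with $(\gamma,\sigma^2)$ replaced by $(\gamma_*,\|V\|/\gamma_*)$.

*Proof.* **Step 1: blocks.** Submultiplicativity gives $\lambda_j\le e^{1-\gamma_*j}$. Put $\ell=\lceil11\log(2d)/\gamma\rceil$, using $\gamma_*$ in the second version. In either case,
$$\lambda_\ell\le e^{-6}d^{-3},\qquad b\le\ell R\le13b.$$
The assertion is homogeneous, so we may assume $\ell R=1$.

Choose a residue modulo $\ell$, and cut $\{1,\dots,n\}$ after every time with that residue. Let $\xi_j$ be the tuple of states in the $j$th block, and let $Y_j$ be the sum of the $F_i$ in that block. Then $(\xi_j)$ is Markov and $\|Y_j\|\le1$.

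By (5), each $Y_j$ is a sum of martingale differences plus two boundary terms. Averaging over the $\ell$ residues gives
$$\operatorname{avg}\sum_j\mathbb EY_j^2\preceq3\Sigma+\frac6\ell\sum_i\mathbb EG_i^2\preceq4\Sigma.$$
For the second version, Cauchy–Schwarz gives instead
$$\sum_j\mathbb EY_j^2\preceq\Big(1+2\sum_{k\ge1}\lambda_k\Big)V\preceq CV/\gamma_*.$$
Put $t_j=d^{-1}\operatorname{tr}\mathbb EY_j^2\le1$ and $W_j=\mathbb EY_j^2+t_j\mathbf 1$. In both versions,
$$\operatorname{avg}\sum_jW_j\preceq C\sigma^2\mathbf 1.\tag{8}$$
Fix the residue until the end of the proof.

**Step 2: a sum over disjoint intervals.** Let $Q_jh=\mathbb E[h\mid\xi_j]-\mathbb Eh$. If $h$ is a scalar function of $\xi_{j'}$ with $j'>j$, then
$$\|Q_jh\|_{L^2}\le\lambda_\ell^{\,j'-j-1}\|h\|_{L^2}.\tag{9}$$
For $J=\{j_1<\dots<j_q\}$ and functions $h_j$ of $\xi_j$, define the Boolean cumulant
$$\mathcal B_J(h)=\mathbb E\big[h_{j_1}\odot Q_{j_1}\big(h_{j_2}\odot Q_{j_2}(\cdots\odot Q_{j_{q-1}}h_{j_q})\big)\big].$$

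By the Markov property, $\mathbb E\bigodot_{j\in J}h_j$ is the same expression with every $Q_j$ replaced by $Q_j+\mathbb E$. Expand these sums. The result is a sum, over all ways of cutting $J$ into consecutive groups, of the product of the Boolean cumulants of the groups.

Apply this to $h_j=\exp_\odot(Y_j)-1$, and expand $\exp_\odot(S)=\bigodot_j(1+h_j)$. We obtain
$$\mathbb E\exp_\odot(S)=\sum_{\mathcal F}\ \bigodot_{I\in\mathcal F}w(I),\qquad w(I)=\sum_{J:\,[\min J,\max J]=I}\mathcal B_J(h).\tag{10}$$
Here $\mathcal F$ ranges over families of pairwise disjoint intervals of block indices.

**Step 3: the weight of an interval.** Let $|I|=r$. The degree-$k$ part of $w(I)$ is a sum of at most $\binom{r+k-1}k\le2^{r+k}$ terms. Up to a coefficient in $(0,1]$, each has the form
$$\mathcal B_J\big((Y_j^{\odot n_j})_{j\in J}\big),\qquad n_j\ge1,\quad\sum_jn_j=k.\tag{11}$$
We claim that (11) has size $C_1^ke^{-3r}\big(1,\sum_{j\in I}W_j\big)$, where $C_1=4e^6$.

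Suppose first that $r<2k$. Expand each $Q_j$ as a difference. This gives at most $2^k$ terms $\pm\mathbb E[A_1\odot\dots\odot A_k]$, constructed from independent copies of the chain. Each $A_l$ has the law of some $Y_j$ with $j\in I$. So (11) has size $(2^k,\,k2^k\sum_{j\in I}W_j)$. The claim follows because $e^{6k-3r}\ge1$.

Suppose next that $r\ge2k$, so that $2\le q=|J|\le k$. Expand each $Y_j$ in a Hilbert–Schmidt orthonormal basis of $\mathbb H$. The $d^2$ basis elements are contractions. Every coordinate of $Y_j$ is bounded by $\sqrt d$ and has $L^2$ norm at most $\sqrt{dt_j}$.

This expresses (11) through $d^{2k}$ scalar Boolean cumulants. In each, bound the first and last functions in $L^2$ and the others in $L^\infty$, and use (9). Each is then at most
$$d^{k/2}\lambda_\ell^{\,r-q}\sqrt{t_{j_1}t_{j_q}}$$
in absolute value. Since $r-q\ge\max(k,r/2)$, their absolute values sum to at most $e^{-3r}\sqrt{t_{j_1}t_{j_q}}$. The claim follows from $\sum_lA_l^2\preceq k\mathbf 1$ and $\sqrt{t_{j_1}t_{j_q}}\le\min(1,\sum_{j\in I}t_j)$.

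Let $z=1/(4C_1)$. Define the *total size* of a series without constant term by multiplying the size of its degree-$k$ part by $z^k$ and summing over $k$. Total sizes obey the same sum and product rules. Since $2e^{-3}\le e^{-2}$, the series $w(I)$ has total size
$$e^{-2|I|}\Big(1,\sum_{j\in I}W_j\Big).\tag{12}$$

**Step 4: taking the logarithm.** We use the cluster expansion and the Kotecký–Preiss criterion ([KP]; [FV, Chapter 5, in particular Theorem 5.4]) in the following form. For a sum over disjoint intervals as in (10), the formal logarithm equals
$$\sum_{q\ge1}\frac1{q!}\sum_{I_1,\dots,I_q}\varphi(I_1,\dots,I_q)\,w(I_1)\cdots w(I_q),$$
where the real coefficients $\varphi$ are symmetric and do not depend on the weights. Suppose that numbers $\alpha(I)\ge0$ satisfy
$$\sum_{I':\,I'\cap I\ne\emptyset}\alpha(I')e^{|I'|}\le|I|\quad\text{for every }I.$$
Then, for every $I$,
$$\sum_{q\ge1}\frac1{(q-1)!}\sum_{I_2,\dots,I_q}|\varphi(I,I_2,\dots,I_q)|\,\alpha(I_2)\cdots\alpha(I_q)\le e^{|I|}.$$

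The formal identity applies to our weights because they commute and have no constant term. The condition holds for $\alpha(I)=e^{-2|I|}$, because $\sum_{r\ge1}re^{-r}<1$. By (12), the product rule and the symmetry of $\varphi$, the logarithm of (10) has total size at most
$$\sum_Ie^{-|I|}\Big(1,\sum_{j\in I}W_j\Big)\le\Big(n,\sum_jW_j\Big),$$
where the comparison is in each coordinate.

Thus $\kappa_k/k!$ has size $z^{-k}(n,\sum_jW_j)$ for every choice of residue. Average these representations over the residues and use (8). Since $1/13\le b\le1$ and $k\le3(k-2)$, the result has the stated form. ∎

**Proof of Corollary 4.** For real numbers in $[-1,1]$ and $k\ge2$, we have $|A_1\cdots A_k|\le\sum_lA_l^2$. Proposition 10 therefore gives $|\kappa_k|\le k!K^{k-2}\sigma^2$ with $K=CR/\gamma$. Summing the cumulant series,
$$\log\mathbb Ee^{tS}\le\frac{\sigma^2t^2}{2(1-2Kt)}\qquad\Big(0\le t<\frac1{2K}\Big),$$
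$$\Big|\log\mathbb Ee^{itS/\sigma}+\frac{t^2}2\Big|\le\frac{2K|t|^3}\sigma\qquad\Big(|t|\le\frac\sigma{8K}\Big).$$
Chernoff's inequality and Esseen's smoothing inequality give the two conclusions. ∎

## 5. Universality

### A comparison principle

Call a smooth function $\Phi:\mathbb H\to(0,\infty)$ *$\beta$-tame* if for each $M$ there is $\omega\succeq0$ of trace one such that, for all Hermitian contractions $A_l$,
$$|\Phi'(M)[A_1]|\le\beta\,\Phi(M)\,(\operatorname{tr}\omega A_1^2)^{1/2},$$
$$|\Phi^{(k)}(M)[A_1,\dots,A_k]|\le\beta^k\,\Phi(M)\max_l\operatorname{tr}\omega A_l^2\qquad(k\ge2).$$
In particular, $\log\Phi$ is $\beta$-Lipschitz for the operator norm, and $\|\Phi^{(k)}(M)\|\le\beta^k\Phi(M)$.

**Proposition 11.** If $\Phi$ is $\beta$-tame and $\beta b\le c$, then
$$|\log\mathbb E\Phi(H+S)-\log\mathbb E\Phi(H+Z)|\le Cb\sigma^2\beta^3.$$

*Proof.* Take $Z$ independent of $S$, and put $N_\tau=\tau S+\sqrt{1-\tau^2}\,Z$. Its second cumulant is $\kappa_2$, and its $k$th cumulant is $\tau^k\kappa_k$ for $k\ge3$. Let $h(\tau)=\mathbb E\Phi(H+N_\tau)$. For polynomial $\Phi$, differentiating the formal series $\mathbb E\exp_\odot(N_\tau)$ gives
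$$h'(\tau)=\sum_{k\ge3}k\tau^{k-1}\,\mathbb E\,\Phi^{(k)}(H+N_\tau)[\kappa_k/k!].\tag{13}$$

For tame $\Phi$, apply the integrated form of (13) to the Taylor polynomials of $\Phi$ at $H$. Their $k$th derivatives converge pointwise to $\Phi^{(k)}$, and at $H+A$ they have norm at most $\Phi(H)\beta^ke^{\beta\|A\|}$. The first size bound in Proposition 10 justifies dominated convergence when $\beta b\le c$. Hence (13) holds for $\Phi$.

The second size bound now gives
$$|h'(\tau)|\le h(\tau)\,\sigma^2\sum_{k\ge3}k\beta^k(Cb)^{k-2}\le C'b\sigma^2\beta^3h(\tau).$$
Integrate over $[0,1]$. ∎

To check tameness we use a version of the interpolation argument in [BH].

**Lemma 12.** Let $W\succ0$, let $U_l$ be contractions commuting with $W$, and let $A_l$ be Hermitian contractions. If $s_l\ge0$ and $\sum_{l=1}^ks_l=1$, then
$$\big|\operatorname{tr}[W^{s_1}U_1A_1\cdots W^{s_k}U_kA_k]\big|\le\begin{cases}(\operatorname{tr}W)^{1/2}(\operatorname{tr}WA_1^2)^{1/2},&k=1,\\ \max_l\operatorname{tr}WA_l^2,&k\ge2.\end{cases}$$

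*Proof.* The case $k=1$ is Cauchy–Schwarz. For $k\ge2$, regard the trace as an entire function $T(s)$. By the three lines theorem, $\sup_{y\in\mathbb R^k}|T(s+iy)|$ is log-convex on the simplex, so it is largest at a vertex. Imaginary powers of $W$ can be absorbed into the $U_l$. At the vertex $s_1=1$, Cauchy–Schwarz bounds the trace by $\|W^{1/2}A_1\|_2\|A_kW^{1/2}\|_2$. The other vertices follow by cyclicity. ∎

We also use Gaussian concentration. As a linear function of a standard Gaussian vector, $Z$ is $\sigma_*$-Lipschitz into the operator norm. So if $\psi$ is $\beta$-Lipschitz for that norm, then
$$\mathbb Ee^{t(\psi(Z)-\mathbb E\psi(Z))}\le e^{t^2\beta^2\sigma_*^2/2}\qquad(t\in\mathbb R).\tag{14}$$

### Proof of Theorem 3

**Part (a).** Let $\Phi(M)=\operatorname{tr}e^{H+tM}$. By Duhamel's formula, its $k$th derivative is $t^k$ times an average of traces as in Lemma 12, with $W=e^{H+tM}$. So $\Phi$ is $|t|$-tame, with $\omega=W/\operatorname{tr}W$. Apply Proposition 11 with zero shift.

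**Part (b).** By (a) and (14), for $0<t\le c/b$,
$$\mathbb P\big(\lambda_{\max}(H+S)>\mathbb E\lambda_{\max}(H+Z)+x\big)\le d\exp\big(-tx+t^2\sigma_*^2/2+Cb\sigma^2t^3\big).$$
Take $t=u/(C_2\delta(u))$ and $x=2C_2\delta(u)$, with $C_2$ a large absolute constant.

**Part (c).** Put
$$r=\lceil5u\rceil,\qquad p=\lceil4\log(3d)\rceil,\qquad\eta=C_3\,p\,\delta(r),\qquad\beta=\frac{2p}\eta.$$
Choosing the absolute constant $C_3$ large makes each of
$$\sqrt r\,\beta\sigma_*,\qquad r\beta b,\qquad r^2\beta^3b\sigma^2\tag{15}$$
as small as we wish. Also $\eta\le C\log(2d)\delta(u)$.

*A function that detects eigenvalues.* Fix $x_0\in\mathbb R$. With $\operatorname{sinc}y=(\sin y)/y$, let
$$g(x)=1+\operatorname{sinc}^2\Big(\frac{x-x_0}\eta\Big),\qquad f(M)=\operatorname{tr}[g(M)^p].$$
We claim that $f$ is $\beta$-tame.

The function $\operatorname{sinc}^2$ is the Fourier transform of a probability measure on $[-2,2]$. By Duhamel's formula, a derivative of $g(M)$ of order $j\ge1$ is therefore a mixture, of total mass at most $(2/\eta)^j$, of words in which the $j$ directions are separated by unitary functions of $M$.

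By Leibniz's rule, $f^{(k)}(M)[A_1,\dots,A_k]$ is then a mixture of traces, of total mass at most $\beta^k$. In each trace, the $A_l$ are separated by unitary functions of $M$ and by powers of $g(M)$ of total degree at most $p$. Since $g\ge1$, we can raise that degree to exactly $p$ by inserting a compensating negative power, which is a contraction. Lemma 12 with $W=g(M)^p$ proves the claim.

*Concentration of $f$.* Put
$$\bar f=\exp\mathbb E\log f(H+Z),\qquad\Psi=(f/\bar f-1)^{2r}+4^{-2r}.$$
The function $\Psi$ is $10r\beta$-tame. To see this, let $y=\max(|f/\bar f-1|,1/4)$, so that $f/\bar f\le5y$ and $y^{2r}\le\Psi$. Leibniz's rule expresses $\Psi^{(k)}$ as a sum of $(2r)^k$ terms. If $k\ge2$, each term has either one factor differentiated at least twice or two factors differentiated once. In both cases it is at most
$$(5\beta)^ky^{2r}\max_l\operatorname{tr}\omega A_l^2$$
in absolute value. For $k=1$ the same bound holds with $(\operatorname{tr}\omega A_1^2)^{1/2}$.

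By (14), $\zeta=\log(f(H+Z)/\bar f)$ is centered and subgaussian with parameter $\beta\sigma_*$. Hence
$$\|e^\zeta-1\|_{L^{2r}}\le\|\zeta\|_{L^{4r}}\|e^{|\zeta|}\|_{L^{4r}}\le C\sqrt r\,\beta\sigma_*\,e^{2r\beta^2\sigma_*^2}\le\frac14.$$
So $\mathbb E\Psi(H+Z)\le2\cdot4^{-2r}$. Proposition 11 and the smallness of (15) give $\mathbb E\Psi(H+S)\le2\cdot4^{-2r}e^{r/4}$. By Markov's inequality, with probability at least $1-4e^{-r}$,
$$f(H+S),\ f(H+Z)\in[\bar f/2,\ 3\bar f/2].\tag{16}$$

*Comparing the spectra.* Assume (16), and suppose that one of the two matrices has an eigenvalue within $\eta$ of $x_0$. Its value of $f$ is at least $1.7^p$. The other matrix then has an eigenvalue $x$ with
$$g(x)\ge1.7\,(3d)^{-1/p}\ge1.7e^{-1/4}>5/4.$$
This forces $|x-x_0|<2\eta$.

It remains to take a union bound over $x_0$. We have $\mathbb E\|Z\|\le(\mathbb E\|Z\|_2^2)^{1/2}\le d\sigma_*$. Apply (b) to $\pm S$, and apply (14) to $\|Z\|$. Outside an event of probability $3de^{-r}$,
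$$\max(\|S\|,\|Z\|)\le d\sigma_*+C\delta(r)\le d\eta.$$
Both spectra then lie within $d\eta$ of $\operatorname{sp}H$. That neighborhood is covered by $d^2$ deterministic intervals $[x_0-\eta,x_0+\eta]$. If (16) holds at all their centers, the Hausdorff distance between the spectra is at most $3\eta$. The total failure probability is at most
$$(3d+4d^2)e^{-r}\le(2d)^4e^{-5u}\le e^{-u}.$$

The dependence structure entered this section only through Proposition 10, so both versions of the theorem follow. ∎
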